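# Bounds on classical chaos in atom-field systems: the Dicke model at its critical point and at high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fraction of the energy shell occupied by chaotic trajectories in the classical Dicke model has so far been known from numerical maps. Here it is bounded rigorously at both ends of the spectrum. Near the Quantum Phase Transition (QPT) it is exponentially small, for every frequency ratio, in both phases, and on the line of the Excited-State Quantum Phase Transition (ESQPT). At high energy, where the model is usually described as ergodic, it is proved to become regular again. The chaotic fraction and all Lyapunov exponents are $O((\epsilon_*/\epsilon)^{1/8})$, with $\epsilon_*=128\pi^6\gamma^6\omega_0^4/\omega^9$. Ergodicity is therefore possible only in a bounded range of energies. At strong coupling the scale $\epsilon_*$ is sharp, since the tori responsible for the regularity are absent from a band of the Bloch sphere below $\epsilon_*/16$.

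## I. Introduction

The Dicke model [1] couples a collection of two-level atoms to one mode of the field. It has a QPT to a superradiant phase, an ESQPT, and a classical limit with two degrees of freedom that displays chaos [2]. These features have made it a standard setting for studies of thermalization and scarring [3].

The onset of chaos was first associated with the QPT [4] and later with the ESQPT [5]. Chávez-Carlos, Bastarrachea-Magnani, Lerma-Hernández and Hirsch [6] tested both proposals by computing the percentage of chaos in the plane of coupling and energy. They found a regular region around the QPT and concluded that chaos and criticality have different origins. Numerical work on the anisotropic model supports this conclusion [7,8], and approximate adiabatic invariants describe the regular low-energy region [9].

For sufficient coupling, Ref. [6] also found a transition to an ergodic regime as the energy grows. Global chaos at large energy is likewise reported in Refs. [10,11]. On the rigorous side, differential Galois theory has been used to prove non-integrability [12], but this gives no information on the size of the chaotic set. We know of no previous rigorous bound on that size.

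In this work such bounds are proved. The regularity of the QPT found in Ref. [6] becomes a theorem, with an exponential rate and for all frequency ratios. The ergodic regime, in contrast, is shown to end. For all nonzero parameters, invariant tori fill almost the whole shell at high enough energy.

The methods have several precedents. Exponentially small gaps between tori in slow-fast systems go back to Neishtadt [13,14] (see also [15]), and averaging near a bifurcation with a fast oscillator is used in Refs. [16,17]. The additional difficulty at the QPT is uniformity, because the slow system degenerates and the shell shrinks to a point. At high energy, Altland and Haake [10] described the spin as being reoriented at each zero of the field. To our recollection, regular structures at high energy were also noticed numerically in the equivalent exciton–oscillator model [18]. We estimate the reorientations as fast Landau–Zener passages [19], and obtain a map similar to a weakly kicked top [20]. The non-existence proof adapts Mather's argument for the standard map [21].

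The paper is organized as follows. Section II defines the model and the measures of chaos. Section III states and discusses the bounds, and Sec. IV gives the conclusions. The proofs are in the Appendices.

## II. The model and its classical dynamics

### A. Quantum and classical Hamiltonians

For $\mathcal N=2j$ atoms the Hamiltonian is

$$H_D=\omega\,\hat a^\dagger \hat a+\omega_0J_z+\frac{\gamma}{\sqrt{\mathcal N}}(\hat a+\hat a^\dagger)(J_++J_-),$$

with $\omega,\omega_0,\gamma>0$. Its expectation value in coherent states, divided by $j$, is [6]

$$h=\frac\omega2(q^2+p^2)+2\gamma\,q\,s_x+\omega_0s_z. \tag{1}$$

Here $\mathbf s$ is a unit vector, $\{q,p\}=1$, and $\{s_x,s_y\}=s_z$ cyclically. The energy shell is the set $h=\epsilon$.

Put $\gamma_c=\sqrt{\omega\omega_0}/2$ and $f=\gamma/\gamma_c$. The minimum energy is $\epsilon_0=-\omega_0$ for $f\le1$, and $\epsilon_0=-\frac{\omega_0}{2}(f^2+f^{-2})$ for $f>1$. The QPT is the point $f=1$, $\epsilon=-\omega_0$. The ESQPT considered here is the line $\epsilon_c=-\omega_0$, $f>1$.

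In the proofs time is measured in units of $1/\omega$, and

$$H=h/\omega,\qquad b=\omega_0/\omega,\qquad g=2\gamma/\omega,\qquad E=\epsilon/\omega .$$

Taking $x$ as the polar axis, we write $s=s_x$, $w=\sqrt{1-s^2}$ and $s_\pm=s_y\pm is_z=we^{\pm i\psi}$. The equations of motion are

$$\dot q=p,\quad \dot p=-q-gs,\quad \dot s=-\tfrac b2(s_++s_-),\quad \dot s_\pm=\pm igq\,s_\pm+bs. \tag{2}$$

They are invariant under parity, which changes the signs of $q,p,s_x,s_y$.

### B. Poincaré sections, tori and Lyapunov exponents

Let $\lambda$ be the largest Lyapunov exponent of a trajectory. The *chaotic fraction* $\chi$ is the microcanonical probability that $\lambda>0$, and $\bar\lambda$ is the microcanonical mean of $\lambda$. They are the exact counterparts of the two quantities sampled in Ref. [6].

An invariant two-torus is called *regular* if its return map on a transverse $C^1$ circle is $C^1$-conjugate to an irrational rotation. On such a torus the linearized return map is triangular and preserves area, so $\lambda=0$.

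When $E$ is large compared with $g^2$ and $b$, the polar angle of $(q,p)$ advances at the rate $1+O(g/\sqrt E)$. The two sets

$$\Sigma_\pm=\{q=0,\ p=\pm\sqrt{2E-2bs_z}\}$$

are then global sections. Each is a copy of the Bloch sphere, with invariant area $d\psi\,ds$. The return times are close to $2\pi$, so this area is comparable to the microcanonical measure. An invariant torus is called *rotational* if it meets each of $\Sigma_\pm$ in a continuous graph $s=S_\pm(\psi)$.

Below, $c$ and $C$ denote positive constants that may change from line to line. We write $X\asymp Y$ when $cY\le X\le CY$.

## III. Bounds on the chaos map in the $(\gamma,\epsilon)$ plane

### A. Chaos near the QPT

The distance to the QPT is measured by

$$\delta=\left[\Big(\frac{\gamma}{\gamma_c}-1\Big)^2+\frac{\epsilon-\epsilon_0(\gamma)}{\omega_0}\right]^{1/4}. \tag{3}$$

**Theorem 1.** *Fix $\omega_0/\omega$. There are $c,C,\delta_0>0$ such that, whenever $\epsilon>\epsilon_0(\gamma)$ and $\delta\le\delta_0$, regular tori fill the shell except for a fraction at most $Ce^{-c/\delta}$. In particular,*

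$$\chi\le Ce^{-c/\delta},\qquad \bar\lambda\le C\omega\, e^{-c/\delta}. \tag{4}$$

The proof is in Appendix B. No non-resonance condition is imposed, and no values of $\gamma$ or $\epsilon$ are excluded. At the critical coupling, Eq. (4) gives

$$\chi\le C\exp\!\left[-c\,\Big(\frac{\omega_0}{\epsilon+\omega_0}\Big)^{1/4}\right].$$

The failure of the harmonic approximation at $\gamma_c$ thus does not favor chaos. The soft mode becomes a quartic oscillator with frequency of order $\delta$, and it decouples from the hard mode up to exponentially small terms.

### B. Chaos near the ESQPT

For $f>1$ the barrier between the two superradiant wells is

$$\epsilon_c-\epsilon_0=\omega_0\frac{(f^2-1)^2}{2f^2}.$$

If the excitation energy is at most a fixed multiple of this barrier and $f$ is near 1, then $\delta\asymp\sqrt{f-1}$. Theorem 1 therefore has the following consequence.

**Corollary.** *Fix $\omega_0/\omega$ and $A>1$. For $\gamma$ close enough to $\gamma_c$ from above, and all $\epsilon$ with $0<\epsilon-\epsilon_0\le A(\epsilon_c-\epsilon_0)$,*

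$$\chi\le C\exp\!\left(-c\big/\sqrt{\gamma/\gamma_c-1}\right). \tag{5}$$

The range includes the ESQPT shell and shells on both sides of it. One can thus cross the ESQPT while the chaotic fraction stays exponentially small. This holds even in resonance, where the maps of Ref. [6] show the closest apparent relation between the two phenomena. The unstable equilibrium on that shell does have a positive exponent [22], of order $\sqrt{f-1}$, but almost all of the shell does not share it.

### C. Chaos at high energy

Define

$$\epsilon_*=\frac{128\pi^6\gamma^6\omega_0^4}{\omega^9}=2\omega_0\left(\pi\,\frac{\gamma}{\gamma_c}\,\frac{\omega_0}{\omega}\right)^6,\qquad K=\Big(\frac{\epsilon_*}{\epsilon}\Big)^{1/4}. \tag{6}$$

**Theorem 2.** *For every $B\ge1$ there is a constant $C$ such that the following holds when $\omega_0/\omega\le B$, $\gamma/\omega\ge1/B$ and $\epsilon\ge C\max(\gamma^2/\omega,\epsilon_*)$.*

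*(a) Regular rotational tori fill the shell except for a fraction at most $C\sqrt K$.*

*(b) Every trajectory has $\lambda\le C\omega\sqrt K$.*

*Consequently,*

$$\chi\le C\Big(\frac{\epsilon_*}{\epsilon}\Big)^{1/8},\qquad \bar\lambda\le C^2\omega\Big(\frac{\epsilon_*}{\epsilon}\Big)^{1/4}. \tag{7}$$

The proof is in Appendix C. Any positive parameters satisfy the first two conditions for some $B$. The tori divide $\Sigma_+$ into invariant bands, so **the classical Dicke model is not ergodic at any sufficiently high energy**. The constant is uniform as $\gamma/\omega\to\infty$.

The mechanism is as follows. At each zero of $q$ the spin is tilted by an angle of order $b(g\sqrt{2E})^{-1/2}$, which decreases with energy. Between zeros, the displacement of the field by the spin produces a twist $\pi g^2$, which does not depend on energy. The product of the two is the stochasticity parameter $K$.

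The next result, proved in Appendix D, shows that $\epsilon_*$ is the true scale on which these tori appear.

**Theorem 3.** *For every $B\ge1$ and $\eta>0$ there is a constant $C$ such that the following holds when $\omega_0/\omega\le B$, $\gamma/\omega\ge C$ and $\epsilon\ge C\gamma^2/\omega$. No rotational torus passes through a point of $\Sigma_+$ at which*

$$\sqrt{1-s_x^2}\ge\eta\qquad\text{and}\qquad K\sqrt{1-s_x^2}\ge2+\eta .$$

Let $\gamma/\omega\to\infty$ with $\omega_0/\omega$ and $K$ fixed. For small $K$, rotational tori occupy at least a fraction $1-C\sqrt K$ of the shell. For $K>2$, that is $\epsilon<\epsilon_*/16$, they occupy at most $1-\sqrt{1-4/K^2}+o(1)$.

The size of $\epsilon_*$ makes these results compatible with the numerical literature. In resonance at $\gamma=2\gamma_c$, the main example of Ref. [6], Eq. (6) gives $\epsilon_*\approx1.2\times10^5\,\omega_0$. For $\omega=4\omega_0$ it gives $\epsilon_*<0.5\,\omega_0$ throughout the normal phase, where Ref. [6] found no chaos. These comparisons are only indicative, because our constants are not explicit.

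## IV. Conclusions

The chaotic fraction of the classical Dicke model has been bounded at both ends of the chaos map. It is exponentially small in a full neighborhood of the QPT, including the adjacent part of the ESQPT line. This proves that neither transition forces a sizable chaotic region. It also tends to zero at high energy, together with all Lyapunov exponents. The strongly chaotic regime is thus confined to a bounded range of energies, and at strong coupling the rotational tori return at the scale $\gamma^6\omega_0^4/\omega^9$.

We have not proved ergodicity, or $\chi>0$, inside that range. Nor do we claim that the exponent $1/8$ is optimal for $\chi$, since the gaps between rotational tori may contain further regular islands.

## Appendix A: Invariant curves

### 1. The twist theorem

We use Moser's theorem with the measure estimate of Lazutkin and Pöschel [23]. A version for maps is given in Ref. [24].

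**Theorem A.** *There are an integer $k$ and constants $\eta_0,C_0>0$ with the following property. Let $\alpha\in\mathbb R$ and $0<t\le1$. Let*

$$F(\varphi,y)=(\varphi+\alpha+ty+tf_1,\ y+tf_2)\tag{A1}$$

*be an exact area-preserving map defined on $\mathbb T\times[-2,2]$, with $\|f_i\|_{C^k}\le\eta\le\eta_0$. Then $\mathbb T\times[-1,1]$ is covered, up to area $C_0\sqrt\eta$, by invariant $C^1$ graphs on which $F$ is $C^1$-conjugate to an irrational rotation.*

For $t\ge1/2$ this is the usual statement. Smaller $t$ reduces to it, with one more derivative, by passing to $F^n$ with $n=\lfloor1/t\rfloor$. An invariant curve of $F^n$ meets its image under $F$, by exactness. It then equals that image, because an irrational rotation has no proper closed invariant subset.

### 2. Perturbations of a planar flow

**Lemma 1.** *There are integers $k_1,N$ such that the following holds for all large $L$. Let $G$ be a planar Hamiltonian whose derivatives up to order $k_1$ are bounded by $L$ within distance $1/L$ of a closed orbit $\Gamma$ of length at most $L$. Suppose that on $\Gamma$ we have $|\nabla G|\ge1/L$ and $|dT/dG|\ge1/L$, where $T$ is the period. Let $F$ be exact area-preserving and, on this neighborhood, $L^{-N}$-close in $C^{k_1}$ to the time-$t$ map of $G$, with $1/L\le t\le2\pi$. Then $\Gamma$ lies inside a ring of orbits of $G$ in which invariant curves of $F$, as in Theorem A, cover all but a fraction $1/L$ of the area.*

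*Proof.* All powers of $L$ in this proof are independent of $N$. The period lies between two such powers.

Cover $\Gamma$ by at most $L^C$ boxes of side $L^{-C}$. In each box, $G$ and the flow time are coordinates whose derivatives, and those of their inverse, are bounded by powers of $L$. The flow times of adjacent boxes differ by a function of $G$ alone, so these bounds add along $\Gamma$. Hence action-angle variables $(\varphi,J)$ exist on a ring of width $L^{-C}$, with derivatives up to order $k+2$ bounded by $L^C$ in both directions.

In these variables the time-$t$ map is $(\varphi+t\Omega(J),J)$, and $|\Omega'|=4\pi^2|dT/dG|/T^3\ge L^{-C}$. Put $J=J_\Gamma\pm ry$. Then $F$ has the form (A1), with twist $t|\Omega'(J_\Gamma)|r$ and

$$\eta\le L^C\left(r+L^{-N}r^{-2}\right).$$

Choose $r$ as an inverse power of $L$, and then $N$, so that the twist is at most 1 and $\eta\le L^{-3}$. Theorem A applies. ∎

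A compact family of such orbits can be covered by these rings with overlap at most two. The total uncovered area is then at most $2/L$ times the area of their union.

## Appendix B: Proof of Theorem 1

Constants depend on $b$, and $\delta$ is small.

### 1. Scaling at the critical point

Use the canonical variables of Ref. [6], in which $s_z=\frac12(Q^2+P^2)-1$ and $s_x=Q\sqrt{1-(Q^2+P^2)/4}$. Put $Q=\sqrt b\,X$ and $P=\Pi/\sqrt b$. The quadratic part of $H+b$ is $\frac12(p^2+\Pi^2)$ plus half the quadratic form in $(q,X)$ with matrix

$$\begin{pmatrix}1&fb\\ fb&b^2\end{pmatrix}.$$

Its eigenvalues are $\Omega^2$, which is close to $1+b^2$, and $m=b^2(1-f^2)/\Omega^2$. An orthogonal change of variables gives

$$H+b=\tfrac12(v^2+\Omega^2u^2)+\tfrac12(y^2+mx^2)+\tfrac14\beta x^4+\dots\tag{B1}$$

The omitted monomials have even degree at least four and differ from $x^4$. At $f=1$ the soft direction is $(q,X)=(-b,1)/\sqrt{1+b^2}$. Inserting it in the quartic term $-gqQ(Q^2+P^2)/8$ gives

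$$\beta=\frac{b^3}{2(1+b^2)^2}>0 .$$

We first locate the shell. With $z=1+s_z$ we have $s_x^2\le z(2-z)$, so

$$H+b\ge\tfrac12\left[(q+gs_x)^2+p^2\right]+(b-g^2)z+\tfrac12g^2z^2 .$$

Since $E+b=O(\delta^4)$ and $b-g^2=O(\delta^2)$, all of $q,p,Q,P$ are $O(\delta)$. The omitted terms in (B1) are then at most $C\delta(u^2+v^2+y^2+x^4)$. It follows that $u,v,y=O(\delta^2)$ on the shell.

Replace $(u,v,x,y)$ by $(\delta^2u/\Omega,\ \delta^2v,\ \delta\beta^{-1/4}x,\ \delta^2y)$, divide (B1) by $\delta^4$, and use $\Omega t$ as time. The Hamiltonian becomes

$$\mathcal H=I+U_\mu(x,y)+\delta W,\tag{B2}$$

$$I=\frac{u^2+v^2}{2},\qquad U_\mu=\frac{y^2}2+V(x),\qquad V=\frac{\mu x^2}{2}+\frac{x^4}4,\qquad \mu=\frac{m}{\delta^2\sqrt\beta}.$$

The brackets are $\{u,v\}=1$ and $\{x,y\}=\nu=\delta\beta^{1/4}/\Omega$. The function $W$ is even, and it is holomorphic and uniformly bounded on any fixed complex ball. The shell $\mathcal H=e$ lies in a fixed ball. By Eq. (3), the scaled excitation energy $\Delta=e-\min\mathcal H$ satisfies

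$$\mu^2+\Delta\asymp1.\tag{B3}$$

### 2. Averaging over the hard mode

On a ball of any fixed radius there is an odd, real-analytic canonical transformation, $O(\delta)$-close to the identity, after which

$$\mathcal H=\mathcal H_1+\mathcal R,\qquad \mathcal H_1=I+U_\mu+\delta Z(I,x,y),\qquad |Z|\le C,\quad|\mathcal R|\le Ce^{-c/\delta}.\tag{B4}$$

This is one-frequency averaging [13,16]. We recall the iteration to show that it is uniform in $\mu$.

Write $\mathcal H=I+U_\mu+Z_n+W_n$, with $\{I,Z_n\}=0$, $Z_0=0$ and $W_0=\delta W$. Measure each function by the supremum of its Hamiltonian vector field on a complex ball. In this norm $U_\mu$ is $O(\delta)$.

The flow of $I$ is $2\pi$-periodic and preserves the ball. Hence the oscillating part of $W_n$ is removed by a generating function of norm at most $2\pi\|W_n\|$, and the mean of $W_n$ is added to $Z_n$. On a ball whose radius is smaller by $r\ge C\delta$, Cauchy's estimate gives $\|W_{n+1}\|\le C(\delta/r)\|W_n\|$.

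A first step with $r=1$ gives $\|W_1\|=O(\delta^2)$. Then $c/\delta$ steps, with $r$ a large multiple of $\delta$, each halve the remainder. The means added after the first step have total norm $O(\delta^2)$, so they are $O(\delta)$ as functions. Every step preserves parity. This proves (B4).

Solve $\mathcal H_1=e$ as $I=-G(x,y)$. The function $G$ is even, and $G=U_\mu-e+O(\delta)$ on a large complex polydisc. Use the polar angle of the hard mode as time. The return map of $\mathcal H_1$ after one turn is then the time-$2\pi\nu$ map of $G$, with the standard bracket.

### 3. Uniform twist of the soft mode

**Lemma 2.** *On a fixed large polydisc there is an odd real-analytic map $\Psi=\mathrm{id}+O(\delta)$ with $G\circ\Psi=U_{\mu'}+\mathrm{const}$ and $\mu'=\mu+O(\delta)$.*

*Proof.* Any bounded even holomorphic function $\phi$ on the polydisc can be written as

$$\phi=\alpha_1V'(x)+\alpha_2\,y+c_2x^2+c_0,$$

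with $\alpha_1,\alpha_2$ odd. To see this, take $\alpha_2=[\phi(x,y)-\phi(x,0)]/y$ and divide $\phi(x,0)$ by $V'=x^3+\mu x$. The roots of $V'$ stay well inside the disc, so this linear operation is bounded uniformly in $\mu$.

Put $\Psi=\mathrm{id}+(\alpha_1,\alpha_2)$ and $\mu'=\mu-2c_2$, and write the constant as $-e-c_0$. The required identity says that the right-hand side above equals an even function of size $O(\delta+|\alpha|^2)$, with Lipschitz constant $O(\delta+|\alpha|)$ in $\alpha$. The contraction principle solves it in a ball of radius $C\delta$. ∎

We now drop the prime on $\mu$. The period of an orbit of $G$ on the level $U_\mu=h$ is

$$T(h)=\oint\rho\,dt,\qquad \rho=\det D\Psi,$$

where $dt$ refers to the flow of $U_\mu$. The density $\rho$ is even, and $\|\rho-1\|_{C^2}=O(\delta)$.

**Lemma 3.** *For bounded $\mu$ and $h$, every closed orbit satisfies $|T'(h)|\ge c$, with $c$ independent of $\mu$, $h$ and $\delta$.*

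*Proof.* If a vector field $\mathbf n$ satisfies $\mathbf n\cdot\nabla U_\mu=1$ near the orbit, the divergence theorem gives

$$T'=\oint\operatorname{div}(\rho\,\mathbf n)\,dt .$$

Also $\oint dt\ge c$, because the flow of $U_\mu$ has a bounded Lipschitz constant.

(i) *Single well, $\mu\ge0$.* Take $\mathbf n=(\kappa(x),y/2)/U_\mu$ with $\kappa=V/V'$. Then $|\kappa|\le|x|/2$ and

$$\frac12-\kappa'=\frac{x^2(3\mu+x^2)}{4(\mu+x^2)^2}\ge cx^2 .$$

Since $\rho$ is even, $|\nabla\rho|\le C\delta(|x|+|y|)$. Therefore

$$hT'=\oint\left[\rho\left(\kappa'-\tfrac12\right)+\kappa\rho_x+\tfrac y2\rho_y\right]dt\le\oint\left[-cx^2+C\delta(x^2+y^2)\right]dt .$$

The virial identity gives $\oint y^2dt=\oint xV'dt\le C\oint x^2dt$. It also implies $h\oint dt\le C\oint x^2dt$. Hence $T'\le-c$.

(ii) *Above the barrier, $\mu<0<h$.* Let $\mathcal E=\frac x4\partial_x+\frac y2\partial_y$ and $D=\mathcal EU_\mu=U_\mu+|\mu|x^2/4>0$. One computes $\mathcal ED=D+|\mu|x^2/8\ge D$. With $\mathbf n=\mathcal E/D$,

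$$\operatorname{div}(\rho\,\mathbf n)=\frac{\frac34\rho+\mathcal E\rho}{D}-\frac{\rho\,\mathcal ED}{D^2}\le\frac{-\frac14\rho+\mathcal E\rho}{D}\le-c .$$

Again $T'\le-c$.

(iii) *Inside a well, $\mu<0$ and $h<0$.* By parity, take $x>0$. Put $x=|\mu|^{1/2}X$ and $y=|\mu|Y$, and then $\xi=X^2-1$ and $\zeta=\sqrt2\,Y$. The orbits become circles $\xi^2+\zeta^2=r^2<1$, with $h=\mu^2(r^2-1)/4$, and

$$T=(2|\mu|)^{-1/2}\int_0^{2\pi}\frac\rho X\,d\vartheta ,$$

where $\vartheta$ is the angle on the circle. Since $\partial_\xi=(2X)^{-1}\partial_X$ and $0<X<\sqrt2$,

$$(\partial_\xi^2+\partial_\zeta^2)\frac\rho X=\frac{3+O(\delta)}{4X^5}\ge c .$$

By Green's formula, the derivative of the integral with respect to $r$ is at least $cr$. Hence $T'\ge c|\mu|^{-5/2}\ge c$. ∎

### 4. Tori on the shell

Put $L=e^{c_1/\delta}$, with $c_1$ small. Call an orbit of $G$ *good* if $G\le-1/L$ on it and its level differs from every critical value by at least $1/L$.

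Integration over $y$ shows that $\{|U_\mu-h|\le t\}$ has area at most $C\sqrt t$ in a bounded region. The excluded bands therefore have area at most $CL^{-1/2}$, even if their widths are doubled.

If $|\nabla U_\mu|\le t$ at a point, that point is within $Ct^{1/3}$ of a critical point, and its level is within $Ct^{2/3}$ of a critical value. Thus $|\nabla G|\ge L^{-2}$ on good orbits. Their lengths are bounded, and Lemma 3 applies to them.

In the region $I\ge1/(4L)$, derivatives of the polar coordinates of the hard mode are bounded by powers of $L$. By (B4) and Cauchy's estimate, the true return map differs from the time-$2\pi\nu$ map of $G$ by at most $L^Ce^{-c/\delta}$ in $C^{k_1}$. This is less than $L^{-2N}$ if $c_1$ is small. The map is exact, because it is defined on the whole disc enclosed by each good orbit. Lemma 1, with $L^2$ in place of $L$, shows that invariant curves cover the good orbits up to area $CL^{-2}$. Each such curve generates a regular torus.

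It remains to convert area into microcanonical measure. For fixed $(x,y)$, the function $\mathcal H$ is strictly convex in $(u,v)$, with Hessian $1+O(\delta)$. The unnormalized microcanonical measure therefore projects to the $(x,y)$ plane with a density between two positive constants on the projection of the shell. That projection contains a disc of radius $c\sqrt\Delta$.

The shell thus has measure at least $c\Delta$, and the part outside the tori has measure at most $CL^{-1/2}$. If $\Delta\ge L^{-1/4}$, the uncovered fraction is at most $CL^{-1/4}$, as required.

### 5. Energies very close to the minimum

Suppose now that $r=\sqrt\Delta<L^{-1/8}$. Any fixed power of $1/\delta$ is then smaller than $1/r$. By (B3), $|\mu|\ge c$. The shell is a small sphere around a nondegenerate minimum, or two such spheres exchanged by parity.

The frequencies at the minimum are $\omega_1=1+O(\delta)$ and $\omega_2\asymp\delta$. For fixed $M$, every nontrivial integer combination of them of order at most $2M$ has modulus at least $c\delta$. The Birkhoff normal form

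$$\mathcal H=\min\mathcal H+\mathcal B(I_1,I_2)+O(\delta^{-C}|\mathbf z|^{2M+1})$$

therefore exists on a complex ball of radius $\delta^C$ around the minimum $\mathbf z=0$. The polynomial $\mathcal B$ has coefficients bounded by $\delta^{-C}$.

Let $\varpi=\partial_2\mathcal B/\partial_1\mathcal B$, and let $\varpi'$ be its derivative with respect to $I_2$ along a level of $\mathcal B$. The value $\varpi'(0)$ is a smooth function of the fourth-order Taylor polynomial at the minimum, with derivatives bounded by $\delta^{-C}$. By (B4) it differs by an exponentially small amount from its value for $\mathcal H_1$. For $\mathcal H_1$ we have $\varpi=2\pi\nu/T$ and $dG/dI_2=2\pi\nu/T$, so Lemma 3 gives

$$|\varpi'|=(2\pi\nu)^2|T'|/T^3\ge c\delta^2 .$$

Hence $|\varpi'|\ge c\delta^2$ on the whole small shell of $\mathcal H$ as well.

Rescale $\mathbf z$ by $r$ and the energy by $r^2$. The shell is now close to the ellipsoid $\omega_1I_1+\omega_2I_2=1$. Discard the parts where $I_1\le r$ or $I_2\le r$, which form a fraction $O(r)$.

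On the rest, the truncated system has the reduced Hamiltonian $G=-I_1(I_2)$. It satisfies $|\nabla G|\ge r^3$ and $|dT/dG|=2\pi r^2|\varpi'|/\varpi^3\ge r^3$. The true return map differs from its time-$2\pi$ map by at most $r^{2M-C'}$ in $C^{k_1}$, with $C'$ independent of $M$. For large $M$, Lemma 1 applies with $r^{-3}$ in place of $L$. The uncovered fraction is $O(r)=O(L^{-1/8})$.

This proves the statement on tori in all cases. The bound on $\bar\lambda$ follows because the original vector field has a bounded Lipschitz constant on these shells. ∎

## Appendix C: Proof of Theorem 2

Constants depend only on $B$. Put

$$a=g\sqrt{2E},\qquad \theta=b\,a^{-1/2}.$$

Then Eq. (6) reads $K=\sqrt2\,\pi^{3/2}g^2\theta$. The hypotheses allow us to assume that $K$ and $g^2/E$ are small, that $a\ge\max(1,10g^2)$, and that $\theta\le CK$.

We use van der Corput's estimates [25]. The integral of $e^{i\Phi}$ over an interval is $O(1/\Lambda)$ if $\Phi'$ is monotone and $|\Phi'|\ge\Lambda$. It is $O(\Lambda^{-1/2})$ if $|\Phi''|\ge\Lambda$. After an integration by parts, both bounds allow an amplitude that is bounded in $C^1$.

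### 1. The return map

Treat $s,s_+,s_-$ as independent complex variables in the domain

$$\mathcal D=\{\,|s_\pm|\le5,\ \operatorname{dist}(s,[-1,1])\le g^{-2}\,\}.$$

**Lemma 4.** *The return map to $\Sigma_+$ extends holomorphically to $\mathcal D$, in the form*

$$s'=s+f_0,\qquad s_\pm'=e^{\mp i(2\pi g^2s+f_1)}(s_\pm+r_\pm),\tag{C1}$$

*with $|f_0|,|r_\pm|\le C\theta$ and $|f_1|\le CK$.*

*Proof.* Start from $q=0$ and $p_0=(2E-2bs_z)^{1/2}$, so that $|gp_0-a|\le C$. Let $s_0$ be the initial value of $s$. Choose $s_r\in[-1,1]$ with $|s_0-s_r|\le g^{-2}$. By Eq. (2),

$$q(t)=p_0\sin t-gs_0(1-\cos t)-g\int_0^t\sin(t-t')\,[s(t')-s_0]\,dt'.\tag{C2}$$

Put $\Theta=g\int_0^tq\,dt'$ and $\sigma_\pm=s_\pm e^{\mp i\Theta}$. Then

$$\dot\sigma_\pm=bs\,e^{\mp i\Theta},\qquad \dot s=-\tfrac b2\left(\sigma_+e^{i\Theta}+\sigma_-e^{-i\Theta}\right).\tag{C3}$$

Consider a maximal initial part of $[0,2\pi]$ on which $g^2|s-s_0|\le1$. By (C2), $\Theta$ differs there by a function bounded in $C^1$ from the real phase

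$$\Phi=a(1-\cos t)-g^2s_r(t-\sin t).$$

By (C3), $s$ and $\sigma_\pm$ are then bounded in $C^1$.

The interval $[0,2\pi]$ splits into a bounded number of pieces. On each, either $|\Phi''|\ge a/2$, or $\Phi'$ is monotone with $|\Phi'|\ge a/2$. Integrating (C3) with van der Corput's estimates gives

$$|s(t)-s_0|+|\sigma_\pm(t)-\sigma_\pm(0)|\le C\theta.\tag{C4}$$

Thus $g^2|s-s_0|\le CK<1$, and the initial part is all of $[0,2\pi]$.

Equations (C2) and (C4) give

$$q(2\pi)=O(g\theta),\qquad p(2\pi)=p_0+O(g\theta),\qquad \Theta(2\pi)=-2\pi g^2s_0+O(K).$$

Continue the solution with $q$ as independent variable, along the segment from $q(2\pi)$ to $0$. This takes a complex time $O(g\theta/\sqrt E)=O(\theta)$. It changes $\Theta$ by $O(K)$, and $s$ and $\sigma_\pm$ by $O(\theta)$. For real data the point reached is the first return to $\Sigma_+$. This proves (C1). ∎

### 2. Measure of the tori

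For a real latitude $s_r$ put

$$d=1-|s_r|,\qquad \ell=\min\left(\frac d8,\frac1{2\pi g^2}\right),\qquad s=s_r-\ell y .$$

Discard the polar caps $d\le C\theta^2$, with $C$ large. Their area is $O(\theta^2)$. The complex strip $|y|\le3$, $|\operatorname{Im}\psi|\le1$ lies in $\mathcal D$, and on it $|s_\pm|\asymp\sqrt d$.

Conservation of $s^2+s_+s_-$ gives

$$f_0(2s+f_0)=-(s_+r_-+s_-r_++r_+r_-).$$

Hence $|f_0|\le C\theta\sqrt d$ when $d\le1/4$. For $d>1/4$ the same bound follows directly from Lemma 4. Equation (C1) now becomes

$$\psi'=\psi-2\pi g^2s_r+ty+O(K+\theta/\sqrt d),\qquad y'=y+O(\theta\sqrt d/\ell),$$

with $t=2\pi g^2\ell\le1$. This map is exact, since it is the restriction of an area-preserving diffeomorphism of the sphere. By Cauchy's estimate it has the form (A1), with

$$\eta\le C\left(\frac\theta\ell+\frac{\theta\sqrt d}{g^2\ell^2}\right).$$

By Theorem A, the area of the strip $|s-s_r|\le\ell$ not covered by invariant graphs is at most

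$$C\ell\sqrt\eta\le C\left(\sqrt{\theta\ell}+\frac{\sqrt\theta\,d^{1/4}}g\right).\tag{C5}$$

If $\eta>\eta_0$, this bound holds trivially.

Cover the sphere outside the caps by such strips.

- At most $Cg^2$ of them have $\ell=1/(2\pi g^2)$. Each contributes at most $C\sqrt\theta/g$, for a total of $Cg\sqrt\theta\le C\sqrt K$.
- Those with $\ell=d/8$ are bounded in number in each dyadic range of $d$. Each contributes at most $C\sqrt\theta\,d^{1/4}$, so their total is also at most $C\sqrt K$.

Regular tori that are graphs on $\Sigma_+$ thus fill all but a fraction $C\sqrt K$ of the shell. By parity, so do regular tori that are graphs on $\Sigma_-$. Two regular tori that meet coincide, because every orbit on such a torus is dense in it. The tori common to both families are rotational, and this proves (a).

### 3. Lyapunov exponents

At a real point, apply Cauchy's estimate to (C1), with radius $g^{-2}$ in $s$ and radius 1 in $s_\pm$. For a tangent vector put $X=g^2|ds|$ and $Y=|ds_+|$. After one return,

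$$X'\le(1+CK)X+CKY,\qquad Y'\le(1+CK)Y+CX .$$

The norm $X+\sqrt K\,Y$ therefore grows by a factor at most $1+C\sqrt K$ per return, everywhere on the sphere. The flow direction and the direction transverse to the shell contribute zero exponents. This proves (b). ∎

## Appendix D: Proof of Theorem 3

We keep the notation of Appendix C, but $K$ need not be small and all data are real. The symbol $o(1)$ refers to the limit $g\to\infty$, $E/g^2\to\infty$, uniformly for $b\le B$. In this limit $a\to\infty$ and $\theta\to0$.

### 1. Three consecutive crossings

Take a trajectory that crosses $\Sigma_+$ at $t=0$, with spin coordinates $(\psi_0,s_0)$ and $w=\sqrt{1-s_0^2}\ge\eta/2$. Let $t_{-1}<0<t_1$ be the adjacent crossings of $\Sigma_-$.

We have $\Theta'=gq$, $\Theta''=gp$ and $g\sqrt{q^2+p^2}=a(1+o(1))$. The polar angle of $(q,p)$ is monotone, so van der Corput's estimates apply directly to $\Theta$ on each octant. Equations (C3) show that $s$ and $\sigma_\pm$ are bounded in $C^1$. Thus (C4) holds on $[t_{-1},t_1]$ for any $K$.

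It follows that the continuous lifts of the azimuth at $t_{\pm1}$ are

$$\psi_{\pm1}=\psi_0+\Theta(t_{\pm1})+o(1).$$

Put $\tau(s)=\arctan(gs/\sqrt{2E})$. Solving (C2) for its zeros gives

$$g^2t_{\pm1}=g^2\left[\pm\pi-2\tau(s_0)\right]+o(K).$$

At each crossing, $g|p|=a+O(gb/\sqrt E)=a+o(K)$. Integrating $\dot p=-q-gs$ then gives

$$\Theta(t_{\pm1})=2a-g^2s_0t_{\pm1}-g^2\int_0^{t_{\pm1}}(s-s_0)\,dt+o(K).\tag{D1}$$

To evaluate the integral, fix a large number $n$. For $|t|\le na^{-1/2}$ we have $\Theta=at^2/2+o(1)$ and $\sigma_+=we^{i\psi_0}+o(1)$. At distance more than $na^{-1/2}$ from all three crossings, $|\Theta'|\ge cn\sqrt a$, and $\Theta'$ has a bounded number of monotone pieces. The Fresnel integral and the first-derivative estimate give, at those times,

$$s(t)-s_0=-\operatorname{sgn}(t)\,\theta\,w\sqrt{\pi/2}\,\cos(\psi_0+\pi/4)+\theta\left[O(1/n)+o(1)\right].$$

By (C4), the remaining short intervals contribute $o(\theta)$ to the integral in (D1). Letting $n$ grow slowly, we obtain

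$$\psi_{\pm1}=\psi_0+2a\mp\pi g^2s_0+2g^2s_0\tau(s_0)+\tfrac12Kw\cos(\psi_0+\pi/4)+o(1+K).\tag{D2}$$

### 2. The order of the trajectories

Suppose that a rotational torus passes through a point of $\Sigma_+$ where $w=w_*\ge\eta$ and $Kw_*\ge2+\eta$. Consider the arc of its graph $S_+$ through this point on which $w\ge\eta/2$.

The flow maps this arc injectively into the graph $S_-$, both forward and backward in time. Thus $\psi_{\pm1}$ are monotone functions of $\psi_0$, and each varies by at most $2\pi$. By (D2),

$$\psi_1-\psi_{-1}=-2\pi g^2s_0+o(1+K).$$

Hence $s_0$ varies along the arc by at most $C(1+K)/g^2=o(1)$. The arc cannot reach $w=\eta/2$, so it is the whole graph, and $w=w_*+o(1)$ on it. The differences $\psi_{\pm1}-\psi_0$ are periodic in $\psi_0$, so both $\psi_{\pm1}$ are increasing.

The function $g^2s\,\tau(s)$ has derivative $o(g^2)$, so it varies by $o(1+K)$ along the graph. Adding the two equations (D2) gives

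$$\psi_1+\psi_{-1}=2\psi_0+Kw_*\cos(\psi_0+\pi/4)+\mathrm{const}+o(1+K).$$

Choose $x\in(0,1)$ with $\sin x/x\ge(2+\eta/2)/(2+\eta)$. Between $\psi_0=\pi/4-x$ and $\psi_0=\pi/4+x$, the right-hand side changes by

$$4x-2Kw_*\sin x+o(1+K)\le-\frac{\eta x}{2+\eta}\,Kw_*+o(1+K).$$

Since $1+K\le(\frac12+\frac1\eta)Kw_*$, this is negative in the limit considered. That contradicts the monotonicity of $\psi_{\pm1}$. ∎
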